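\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\renewcommand{\O}{\mathcal O}
\newcommand{\V}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\h}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\tA}{\mathsf A}
\newcommand{\tD}{\mathsf D}
\newcommand{\tE}{\mathsf E}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
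\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Auteq}{Auteq}

\begin{document}

\title{Artin group actions on crepant resolutions of threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\to\bar X$ be a projective crepant resolution of a Gorenstein threefold,
and let $\Xi$ be the Dynkin diagram attached to an irreducible curve of
singularities of $\bar X$. Unless $\Xi$ is $\tD_4$ or $\tD_6$, the Artin group of
$\Xi$ acts faithfully on the derived category of $X$, linearly over $\bar X$ and
covering the Weyl group action on the Picard group. The curve may be singular,
and the singularity may degenerate arbitrarily along it. In both excluded types
there are threefolds for which no such action exists, faithful or not.
\end{abstract}

\maketitle

\section*{Introduction}

This paper determines the Dynkin diagrams for which a curve of singularities on a
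threefold always gives rise to an Artin group action. Let $f\colon X\to\bar X$ be a
projective crepant resolution of a Gorenstein threefold, and let $B\subset\bar X$ be
an irreducible curve of singularities. The exceptional divisors over $B$ are indexed
by the nodes of a Dynkin diagram $\Xi$, and they define an action of its Weyl group
on $\Pic X$. Building on work of Seidel--Thomas \cite{ST} and Horja \cite{Ho},
Szendr\H oi \cite[Theorems 4.4, 4.5 and 4.8]{Sz} lifted this to an action of the
Artin group $B_\Xi$ on $D^b(X)$. He assumed that the singularity is the same all
along $B$, excluded type $\tA_{2m}$ with monodromy, and proved faithfulness in types
$\tA$ and $\mathsf C$. In general, however, $B$ contains finitely many
\emph{dissident} points, at which the singularity is worse.

The main result removes all of these hypotheses, with exactly two exceptions.
\emph{If $\Xi$ is not $\tD_4$ or $\tD_6$, then for every $f$ and $B$ the group $B_\Xi$
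acts faithfully on $D^b(X)$ by $\bar X$-linear autoequivalences, covering the Weyl
group} (Theorem \ref{main}). \emph{For each of $\tD_4$ and $\tD_6$ there is an example,
with $B$ smooth and a single dissident point, in which no $\bar X$-linear action of
$B_\Xi$ covers the Weyl group} (Theorem \ref{counter}).

The closest later results are the following. Brav and Thomas \cite{BT} proved
faithfulness for $ADE$ configurations on surfaces. With Szendr\H oi's hyperplane section
argument, this gives faithfulness of all his actions. For flopping
contractions, Donovan and Wemyss \cite{DW1} constructed an action of the fundamental
group of a hyperplane complement, which is faithful by Hirano--Wemyss \cite{HW}.
Twists for divisorial contractions with degenerate fibers are constructed in
\cite{DW2}, and an action coming from surfaces contracted to a point in \cite{DZ}.
Most relevant here is the work of Iyama and Wemyss \cite{IW1,IW2,We}. They show that
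mutation over a complete local cDV singularity is governed by a restriction of an
affine $ADE$ arrangement. Proposition \ref{alcoves} below is essentially theirs.

At a dissident point this arrangement has more walls than the Weyl group has mirrors,
and wall crossings need not satisfy the braid relations of $\Xi$. The existence proof
deals with the extra walls in two steps. It first moves the fixed point of the Weyl
group to a suitable point $b$ of the affine arrangement; in the language of physics,
it turns on a $B$-field. It then pushes the Weyl group's hyperplane complement off the
walls which remain. The point $b$ depends only on the generic singularity and its
monodromy, so the local actions glue. The obstruction in types $\tD_4$ and $\tD_6$ is
the signature of a graded Euler form. The use of this form is modelled on the
categorified Burau representation of \cite{KS} and on Squier's Hermitian form \cite{Sq}.

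The results concern the action on $X$ itself and one curve $B$ at a time. The extension
over deformations, which \cite{Sz} also constructs, is not generalized here. The
counterexamples are quasiprojective.

\medskip\noindent\textbf{Structure of the paper.}
Section \ref{s1} contains the root system combinatorics. Section \ref{s2} reduces to
contractions with one-dimensional fibers and describes the roots at a dissident point.
Section \ref{s3} treats gluing of autoequivalences and mutation. The action is
constructed in Sections \ref{s41} and \ref{s42}, and the counterexamples in Section
\ref{s43}.

\medskip\noindent\textbf{Conventions.}
Varieties are complex and quasiprojective. Dynkin diagrams are irreducible and of finite
type. Functors are derived and act on dg categories. A functor is \emph{$Z$-linear} if it
is linear over $\Perf(Z)$. We write $\Auteq(X/\bar X)$ for the group of isomorphism
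classes of autoequivalences of $D^b(X)$ which admit an $\bar X$-linear structure. As in
\cite{Sz}, an action is a homomorphism to such a group.

\section{Dynkin diagrams and hyperplane complements}\label{s1}

\subsection{Folded diagrams and their Artin groups}\label{s11}

Let $\Delta$ be a simply laced Dynkin diagram, with root system $\Sigma$ in a Euclidean
space $\h$; roots have square length $2$. Let $A$ be a group of automorphisms of
$\Delta$, possibly trivial. The centralizer $W_\Xi$ of $A$ in the Weyl group acts on
$\h^A$ as a reflection group, whose mirrors are the traces of the root hyperplanes. Its
simple reflections $\rho_i$ are indexed by the $A$-orbits of nodes, and $\Xi$ denotes its
Coxeter diagram. The pair $(\tA_{2m},\Z/2)$ is allowed and gives type $\mathsf C_m$.
Note that $\Xi$ is $\tD_4$ or $\tD_6$ only if $A$ is trivial.

Consider a finite arrangement of real linear hyperplanes. The \emph{positive path}
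between real points $y,y'$ off the hyperplanes is
\[
\tau\mapsto y+\big(\tau+\sqrt{-1}\,\tau(1-\tau)\big)(y'-y),\qquad 0\le\tau\le1 .
\]
By \cite{De,Sa}, the fundamental groupoid of the complexified complement is generated by
the positive paths between adjacent chambers. The defining relations say that minimal
galleries with the same ends are equal. A minimal gallery represents the positive path
between its ends.

Let $M\subset\h^A_\C$ be the complement of the mirrors, and fix a strictly dominant
$y_0\in\h^A$. The Artin group is $B_\Xi=\pi_1(M/W_\Xi)$. Its generator $\sigma_i$ is the
positive path from $y_0$ to $\rho_iy_0$.

\subsection{Avoiding minuscule hyperplanes}

Given subgroups $A_1,\dots,A_k$ of $A$, put
\[
H=\h^{A_1}\oplus\dots\oplus\h^{A_k},
\]
with elements written $(y^1,\dots,y^k)$. Embed $\h^A$ diagonally, and let $W_\Xi$ act
diagonally. A nonzero $\varpi\in\h$ is \emph{minuscule} if
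$(\varpi,\alpha)\in\{0,\pm1\}$ for all $\alpha\in\Sigma$. Call a nonzero linear form $\xi$
on $H$ \emph{admissible} if either $\xi=(y^a,\alpha)$ for a root $\alpha$, or
\[
\xi=\sum_j(y^{a_j},\varpi_j)\quad\text{with each $\varpi_j$ minuscule and }
\sum_j|\varpi_j|^2<2 .
\]
The indices $a_j$ may repeat. For $b\in\h^A$ let
$\Sigma_b=\{\alpha\in\Sigma:(b,\alpha)\in\Z\}$, with its induced positive system. Let
$N_b\subset H_\C$ be the complement of the kernels of the admissible forms with
$\xi(b)\in\Z$.

\begin{proposition}\label{comb}
Suppose that $\Xi\ne\tD_4,\tD_6$. There is a point $b\in\h^A$, depending only on
$(\Delta,A)$, with the following properties.
\begin{enumerate}
\item Each $A$-orbit of simple roots of $\Sigma_b$ consists of orthogonal roots, and the
products of the reflections over these orbits are the $\rho_i$.
\item For any $A_1,\dots,A_k$ there is a continuous $W_\Xi$-equivariant map
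$\iota\colon M\to N_b$. Each component $\iota^a$ is joined to the inclusion
$M\subset\h_\C$ by an equivariant homotopy which avoids the root hyperplanes and keeps
real points real.
\end{enumerate}
\end{proposition}

\begin{proof}
We specify $b$ case by case. It is a weight, so that $\Sigma_b=\Sigma$, except for
$(\tA_{2m},\Z/2)$, where $\Sigma_b$ has type $\tA_{2m-1}$. Part (i) will be evident. For
(ii) we put
\[
\iota^a(y)=y+\epsilon\,\mu^a(y)+\epsilon^2\nu^a(y),
\]
where $\mu^a,\nu^a\colon M\to\h^{A_a}_\C$ are equivariant, real at real points, and zero
unless specified. For an admissible form with $\xi(b)\in\Z$ write
$\xi\circ\iota=\xi_0+\epsilon\xi_1+\epsilon^2\xi_2$. It suffices to arrange that
\begin{equation}\label{lead}
\text{some $\xi_j$ is not identically zero, and the first such is nowhere zero on $M$.}
\end{equation}
Indeed, there are finitely many forms. So there is then a positive continuous invariant
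function $\epsilon(y)$ such that none of them, and no root, vanishes at $\iota(y)$ for
$0<\epsilon\le\epsilon(y)$. Shrinking $\epsilon$ to zero gives the homotopy. Condition
\eqref{lead} holds whenever $\xi_0$ defines a mirror, in particular for roots.

In types $\tD$ and $\tE$ minuscule weights have square length at least $1$. The forms
to be considered are therefore $(y^a,\varpi)$, with $|\varpi|^2<2$ and $(b,\varpi)\in\Z$.

\emph{Types $\tD$ and $\tE$, with $A$ trivial.} If the weight lattice modulo the root
lattice is cyclic, let $b$ be a dominant minuscule weight generating it ($b=0$ for
$\tE_8$). The pairing on this quotient is perfect, so there is no such $\varpi$.
Otherwise $\Delta=\tD_n$ with $n\ge8$ even. The half-spin weights then have square length
$n/4\ge2$. Let $b$ be a dominant half-spin weight. It pairs to $\pm\frac12$ with the
vector weights $\pm e_i$, so again there is no $\varpi$.

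\emph{Type $\tD_n$, with $A=\Z/2$.} Here $\h^A=\{y_n=0\}$. Take $b=e_1$, which leaves only
$\varpi=\pm e_i$. For $i<n$ these define mirrors. For $i=n$ the form is nonzero only if
$A_a$ is trivial, and we then put $\nu^a=y_1\cdots y_{n-1}e_n$.

\emph{Type $\tD_4$, with $|A|\ge3$.} Take $b=0$. A minuscule weight restricts on $\h^A$
to zero or to a short root of $\mathsf G_2$. On $(\h^A)^\perp$ the long reflections act
by $1$ and the short ones by $-1$. They act in the same way on the product $P$ of the
positive short roots. Put $\nu^a=P(y)v_a$, with $v_a$ a general vector of
$\h^{A_a}\cap(\h^A)^\perp$.

\emph{Type $\tE_6$, with $A=\Z/2$.} Take $b=0$. Up to sign there are $27$ minuscule
weights, forming a Weyl group orbit. Of these, $24$ restrict to the short roots of
$\mathsf F_4$. The other three, $\varpi_1,\varpi_2,\varpi_3$, span the plane
$(\h^A)^\perp$, have sum zero, and are permuted transitively by
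$W(\mathsf F_4)/W(\tD_4)=S_3$. In the usual coordinates for $\mathsf F_4$ put
\[
p=8y_1y_2y_3y_4,\quad q=\sum y_i^4-2\sum_{i<j}y_i^2y_j^2,\quad
(P_1,P_2,P_3)=(2p,\;q-p,\;-q-p).
\]
Each $P_l$ is a multiple of a product of four short roots, and $\sum P_l=0$. The same
$S_3$ permutes the $P_l$, multiplying them by the sign of the permutation. With a suitable
numbering, the equations $(\nu^a,\varpi_l)=P_l\cdot P_1P_2P_3$ therefore define an
equivariant map to $(\h^A)_\C^\perp$. We use it whenever $A_a$ is trivial.

In type $\tA_{N-1}$ write $\h=\{\sum y_i=0\}\subset\R^N$. Up to sign, a minuscule weight
is a sum of $l\le N/2$ coordinates, and it has square length $l(N-l)/N\ge l/2$. Hence an
admissible form is a signed sum of at most three coordinates $y_i^a$, and of at most two
if $N=3$.

\emph{Type $\tA_{N-1}$, with $A$ trivial.} Let $b$ be the first fundamental weight. All its
coordinates are congruent to $-1/N$ modulo $\Z$, so the signs in $\xi$ add up to a multiple
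of $N$. It follows that $\xi=y_i^a-y_j^{a'}$; for $N=2$ use $y_1=-y_2$. If $i\ne j$ then
$\xi_0$ is a root. If $i=j$ then $a\ne a'$, and \eqref{lead} holds with
\[
\mu^a_i=a\prod_{l\ne i}(y_i-y_l)^{-1}.
\]
These coordinates have sum zero by Lagrange interpolation.

\emph{Type $\tA_{N-1}$, with $A=\Z/2$.} Put $m=\lfloor N/2\rfloor$. Index the coordinates
by $m,\dots,-m$, omitting $0$ if $N$ is even, so that $\h^A=\{y_{-i}=-y_i\}$. Take
$b_i=\frac12\operatorname{sign}(i)$. Then $\xi$ has either no term or exactly two terms
$\pm y_i^a\pm y_j^{a'}$ with nonzero lower index. Thus $\xi_0$ is zero or defines a mirror.
Put $\mu^a=ay$. If $\xi_0=0$ and there are two such terms with $a\ne a'$, then
$\xi_1=\pm(a-a')y_i$ is nowhere zero.

In the remaining cases $\xi_0=\xi_1=0$, and $\xi$ is an integer combination of the forms
$y_0^{a'}$ plus at most one term $\pm(y_i^a+y_{-i}^a)$. These forms vanish on the summands
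with $A_a=A$. On the other summands put $\nu^a=d_a\nu$, where the $d_a\in\R$ are linearly
independent over $\Q$ and, for $i>0$,
\[
\nu_{\pm i}=\prod_{l>0,\ l\ne i}(y_i^2-y_l^2)^{-1}\quad(N=2m\ge4),\qquad
\nu_{\pm i}=1,\ \ \nu_0=-2m\quad(N=2m+1).
\]
For $N$ even, $\xi_2=\pm2d_a\nu_i$ is nowhere zero. For $N$ odd, $\xi_2$ is a constant,
which vanishes only if the coefficient of each $d_a$ does. A cancellation between $\pm2$ and a
multiple of $2m$ requires $m=1$, and it then expresses the identity $y_1+y_0+y_{-1}=0$.
So $\xi_2=0$ would force $\xi=0$.
\end{proof}

\section{Threefolds and their hyperplane sections}\label{s2}

\subsection{The Weyl group of a curve of singularities}

Let $f\colon X\to\bar X$ be a projective crepant resolution of a normal Gorenstein
threefold. Let $B\subset\operatorname{Sing}\bar X$ be an irreducible curve, with generic
point $\eta$. Some finite \'etale Galois extension $R_\eta$ of $\widehat\O_{\bar X,\eta}$
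is a Du Val ring $\kappa[[u,v]]^\Gamma$, with $\Gamma<\mathrm{SL}(2,\C)$ finite. The pullback
$Y_\eta$ of $X$ is its minimal resolution. Let $\Delta$ be the dual graph of the exceptional
curves, and $A$ the image of the Galois group in $\operatorname{Aut}\Delta$. This defines
$\Xi$.

We identify $\Pic Y_\eta$ with the weight lattice in $\h$, so that the degree on an
exceptional curve is the pairing with its simple root. The class of the curve is then minus
that root. The prime divisors $D_i\subset X$ with $f(D_i)=B$ correspond to the nodes of $\Xi$.
Let $\ell_i$ be a component of a general fiber of $D_i\to B$, and put
\[
\rho_i(L)=L-2\,\frac{L\cdot\ell_i}{D_i\cdot\ell_i}\,D_i\qquad(L\in\Pic X).
\]
Here $D_i\cdot\ell_i\in\{-1,-2\}$, and restriction $\Pic X\to\h^A$ intertwines the two
meanings of $\rho_i$. An action $\phi$ of $B_\Xi$ on $D^b(X)$ \emph{covers the Weyl group}
if it preserves ranks and
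\[
c_1\big(\phi(\sigma_i)E\big)=\rho_i\big(c_1(E)\big)
\qquad\text{for all $i$ and all $E$ of rank zero.}
\]

\begin{lemma}\label{reduce}
There are a projective crepant birational morphism $\bar X'\to\bar X$, which is an
isomorphism over $\eta$, and a projective crepant resolution $f'\colon X'\to\bar X'$ such that:
\begin{enumerate}
\item $f'$ is an isomorphism away from the strict transform of $B$, its fibers have
dimension at most one, and $\bar X'$ has cDV singularities;
\item there is an $\bar X$-linear equivalence $D^b(X)\simeq D^b(X')$ which is the identity
outside closed subsets of codimension two.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Corollary 1.4.3]{BCHM} there is a $\Q$-factorial $\bar X'$, projective over $\bar X$,
which extracts exactly the exceptional divisors of $f$ other than the $D_i$. Let $X'$ be a
$\Q$-factorial terminalization of $\bar X'$. It is connected to $X$ by flops over $\bar X$, so
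it is smooth \cite{Ko}. The flop functors of \cite{Br,Ch} give (ii).

Since $\bar X'$ is $\Q$-factorial, the exceptional locus of $f'$ has pure codimension one. It
is therefore the union of the transforms of the $D_i$. No crepant divisor over $\bar X'$ has
center a point, so $\bar X'$ is cDV \cite[Section 5.3]{KM}.
\end{proof}

The equivalence preserves rank and $c_1$. Until the end of Section \ref{s42} we may and do
assume that $f$ itself has the properties in (i).

\subsection{The roots at a closed point}\label{s22}

Fix a closed point $p\in B$ and put $R=\widehat\O_{\bar X,p}$ and $X_R=X\times_{\bar X}\Spec R$.
Let $q_1,\dots,q_k\in\Spec R$ be the branches of $B$. For each $a$ choose a local factor $R_a$ of
$\widehat{R_{q_a}}\otimes_{\widehat\O_{\bar X,\eta}}R_\eta$. It is a Du Val ring, obtained from
$R_\eta$ by extending the residue field; let $Y_a$ be its minimal resolution. Let
$A_a\le A$ be the monodromy group along the branch. Restriction to $Y_a$ gives a map
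\[
\pi_a\colon V=\Pic(X_R)\otimes\R\longrightarrow\h^{A_a}.
\]
Put $\pi=(\pi_a)\colon V\to H$.

For a general $t$ in the maximal ideal, $R/t$ is a Du Val singularity. Let $Y$ be its minimal
resolution, with root system $\Psi$ in $\ft=\Pic(Y)\otimes\R$. By \cite[Theorem 1.14]{Re}, the
surface $X_0=\{t=0\}\subset X_R$ is normal, and it is obtained from $Y$ by contracting the curves
of a set $J$ of simple roots. Pullback along $j\colon Y\to X_R$ identifies $V$ with
$J^\perp\subset\ft$, and so makes $V$ Euclidean.

We use the following facts from \cite{Pi} and \cite[Section 1 and Theorem 1]{KaM}. The
semiuniversal deformation of $X_0$ has base $\ft_\C/W_J$, and it blows down to a deformation of
the singularity. Over $\ft_\C$ it has a simultaneous resolution. The exceptional curves in the
fiber over a point are the simple roots of the system of roots vanishing at that point.

\begin{proposition}\label{roots}
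\ \begin{enumerate}
\item The map $\pi$ identifies the span of the exceptional divisors of $X_R$ with $H$. Under this
identification $V=\bigoplus_a\h^{A_a}\oplus\ker\pi$ is an orthogonal sum, and the metric on
$\h^{A_a}$ is a multiple of the usual one.
\item For $\beta\in\Psi$, the restriction of $(\,\cdot\,,\beta)$ to $H$ is zero or admissible.
Every form $(\pi_a(\,\cdot\,),\alpha)$ on $V$, with $\alpha\in\Sigma$, comes from some
$\beta\in\Psi$.
\end{enumerate}
\end{proposition}

\begin{proof}
View $X_R$ as a deformation of $X_0$ over $\C[[t]]$. After a finite base change, it has a
simultaneous resolution induced by an arc $\gamma$ in $\ft_\C$. Let $\Psi'$ consist of the roots
vanishing identically on $\gamma$. Then $\Psi'=\Psi\cap\R\Psi'$. Its simple roots are the
exceptional curves of the geometric generic fiber. So $\Psi'$ is an orthogonal union of copies of
$\Sigma$, one for each geometric point lying over one of the $q_a$.

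The Galois group permutes the copies belonging to $q_a$ transitively, and the stabilizer of a copy
acts on it through $A_a$. A line bundle $L$ on $X_R$ has the same degree on conjugate curves, so
its projection to each of these copies of $\h$ is $\pi_a(L)$. An exceptional divisor is the closure
of a Galois orbit of curves, and its class is minus the sum of the corresponding roots. This
proves (i).

The roots in $\Psi'$ give the forms $(\pi_a(\,\cdot\,),\alpha)$. Any other root $\beta$ lies
outside $\R\Psi'$, so its projection to $\R\Psi'$ has square length less than $2$. It pairs with the
roots of $\Psi'$ to $0$ or $\pm1$, so its component in each copy of $\h$ is zero or minuscule.
\end{proof}

\section{Relative autoequivalences and mutation}\label{s3}

\subsection{Gluing autoequivalences}\label{s31}

This subsection applies to $f$, and also to a crepant partial resolution of a Du Val surface, with
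$B$ the singular point. For a separated noetherian scheme $Z$ flat over $\bar X$, let $X_Z$ be the
pullback of $X$, and let $Z^\circ$ be the preimage of $\bar X\setminus B$. By
\cite[Theorem 1.2]{BFN}, the $Z$-linear autoequivalences of $\Perf(X_Z)$ are the invertible kernels
on the derived fiber product $X_Z\times_ZX_Z$. Let $G(Z)$ be the group of isomorphism classes of those
which are isomorphic to the identity over $Z^\circ$. We write $G(R)$ for $G(\Spec R)$.

\begin{lemma}\label{glue}
The groups $G(Z)$ satisfy faithfully flat descent. For a closed point $z\in Z$ and
$\widehat Z=\Spec\widehat\O_{Z,z}$,
\[
G(Z)=G(Z\setminus z)\times_{G(\widehat Z\setminus z)}G(\widehat Z).
\]
\end{lemma}

\begin{proof}
The kernel of the identity is a sheaf, so it has no negative self-extensions. Its automorphism group
is $\O(Z)^*=\O(Z^\circ)^*$. Hence an invertible kernel with a chosen trivialization over $Z^\circ$
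has no automorphisms, ordinary or higher, and all choices give isomorphic pairs. Thus $G(Z)$ is
equivalent to the space of such pairs. Quasicoherent complexes satisfy both kinds of descent; see
\cite[Section 5]{Bh} for the second. The inverse of a kernel is glued together with the kernel.
\end{proof}

An object $T\in\Perf(X_Z)$ is \emph{presilting} if $\Hom(T,T[n])=0$ for $n>0$. It is \emph{silting}
if it also generates, and \emph{tilting} if in addition the vanishing holds for $n<0$. Tilting bundles
exist over affine open subsets of $\bar X$ by \cite{VdB}.

\begin{lemma}\label{silt}
Let $Z=\Spec S$, and let $T,T'\in\Perf(X_Z)$ be silting.
\begin{enumerate}
\item The object $T$ is tilting, $\End T$ is a maximal Cohen--Macaulay $S$-module, and restriction to
$Z^\circ$ is fully faithful on $\add T$.
\item If $T|_{Z^\circ}\cong T'|_{Z^\circ}$, then $\Phi T\cong T'$ for some $\Phi\in G(Z)$.
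\item If $\Phi\in G(Z)$ and $\Phi T\in\add T$, then $\Phi=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Lambda=\RHom(T,T)$. Crepancy and Grothendieck duality give $\Lambda\cong\RHom_S(\Lambda,S)$. The
left side lies in degrees $\le0$, and so the right side lies in degrees $\ge0$. Thus $\Lambda$ is a
maximal Cohen--Macaulay module. It therefore equals its module of sections over $Z^\circ$, which
proves (i).

Now $\Perf(X_Z)\simeq\Perf(\Lambda)$. An $S$-linear autoequivalence is the same as a tilting object
$\Phi T$ with an isomorphism of $S$-algebras $\Lambda\cong\End\Phi T$. In (ii), the given isomorphism
provides such an algebra isomorphism by (i), and it trivializes the functor over $Z^\circ$. In (iii),
the trivialization extends by (i) to an isomorphism $\Phi T\cong T$ commuting with $\Lambda$.
\end{proof}

The condition in (iii) says that $\RHom(T,\Phi T)$ is a projective $\Lambda$-module. Consequently an
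element of $G(Z)$ which becomes trivial over a faithfully flat extension of $\O_{Z,z}$ is trivial near
$z$. Also, every element of $G(\O_{Z,z})$ extends to a neighbourhood of $z$. Indeed, the silting object
$\Phi T$ and its identification with $T$ over $Z^\circ$ spread out, and (ii) applies.

\subsection{Tilting objects and alcoves}\label{s32}

Let $X_Z$ be either the threefold $X_R$, or the minimal resolution of a Du Val ring $\kappa[[u,v]]^\Gamma$.
In the second case $V=\ft$ is its real Picard group and $\Psi$ its root system. The \emph{walls} in $V$
are the hyperplanes $(y,\beta)=n$, where $n\in\Z$ and $\beta\in\Psi$ is not orthogonal to $V$. The
components of their complement are the \emph{alcoves}.

By \cite[Section 3.5]{VdB}, the indecomposable globally generated bundles $\mathcal M$ with
$H^1(\mathcal M^\vee)=0$ are $\O$ and one bundle for each curve in the closed fiber. The first Chern
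classes of the latter form the basis of $\Pic X_Z$ dual to the curves. The sum $\V$ of all these bundles
is tilting. In particular $K_0(X_Z)=\Z\oplus\Pic X_Z$. An object of positive rank has a \emph{slope}
$c_1/\mathrm{rk}\in V$.

Recall silting mutation from \cite[Section 2]{AI}. Let $T$ be a basic silting object. The classes of its
indecomposable summands $T_i$ form a basis of $K_0$. The left mutation $\mu_iT$ replaces $T_i$ by the cone
of its minimal left $\add(T/T_i)$-approximation. Right mutation is the dual and inverse operation. Let
$\cS$ be the set of isomorphism classes of iterated mutations of $\V$. Its members restrict to vector
bundles on $Z^\circ$, since a tilting complex over a commutative local ring lies in one degree and
mutation keeps some summand. By Lemma \ref{silt}(i), their nonzero summands have positive rank.

An object is \emph{two-term} with respect to $T$ if it is the cone of a morphism in $\add T$. For an
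object $P$ this is equivalent to $\Hom(T,P[n])=0=\Hom(P,T[n+1])$ for all $n>0$. A two-term presilting
object is determined by its class in $K_0$. This is \cite[Theorem 6.5]{DIJ} for finite-dimensional
algebras, and it passes to our setting by reduction modulo the maximal ideal \cite{Ki,vG}.

\begin{proposition}\label{alcoves}
Let $T\in\cS$.
\begin{enumerate}
\item The slopes of the $T_i$ are the vertices of an alcove $C(T)$. Both mutations at $T_i$ cross the
wall opposite its vertex.
\item Let $T'$ be obtained from $T$ by left mutations along a minimal gallery. Then $T'$ is two-term with
respect to $T$.
\item Every two-term presilting object of positive rank with slope in $\overline{C(T')}$ lies in
$\add T'$. In particular $T'$ depends only on $T$ and $C(T')$.
\end{enumerate}
The dual statements hold for right mutations.
\end{proposition}

\begin{proof}
For surfaces, (i) is the usual description of mutation for affine preprojective algebras
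\cite[Section 6]{IR}. The left mutation at $T_i$ is the image of $T$ under the inverse spherical twist
along the corresponding simple $\End T$-module. This twist acts on slopes as the orthogonal reflection
in the wall.

We next deduce (ii) and (iii) from (i). Suppose that $T'$ is two-term, and that the gallery continues
through the wall opposite $T'_i$. There is a triangle $T\to P^0\to P^1\to T[1]$ with
$P^0,P^1\in\add T'$ having no common summand \cite[Lemma 2.25]{AI}. By minimality, $C(T)$ and $C(T')$ lie on
the same side of the wall. So the coefficient of $[T'_i]$ in $[T]=[P^0]-[P^1]$ is positive, and hence
$P^1\in\add(T'/T'_i)$. For $n\ge2$ both $\Hom(\mu_iT',P^1[n-1])$ and $\Hom(\mu_iT',P^0[n])$ vanish, so
$\Hom(\mu_iT',T[n])=0$. The exchange triangle gives $\Hom(T,\mu_iT'[n])=0$ for $n>0$. This proves (ii) by
induction. In (iii), the class of the object is a nonnegative integer combination of the $[T'_i]$, and the
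class determines the object.

It remains to prove (i) for $X_R$. We claim that $j^*T\in\add\widetilde T$ for some $\widetilde T$ in the
mutation class on $Y$. This holds for $\V$, by the characterization of its summands. For any tilting $T'$
on $X_R$ we have $\RHom(j^*T',j^*T')=(\End T')/t$. Thus $j^*T'$ is presilting and each $j^*T'_i$ is
indecomposable. If $T'$ is a left mutation of $T$, then $j^*T'$ is two-term with respect to
$\widetilde T$. So the claim follows by induction from (iii) on $Y$, and from its dual.

The slopes of the $T_i$ are therefore $\dim V+1$ vertices of an alcove of $\ft$, all lying in $V$. The face
which they span is an alcove of $V$. The exchange triangle shows that mutation moves the vertex to the
other side of the opposite wall.
\end{proof}

Now consider $X_R$. A \emph{root wall} is a wall of the form $(\pi_a(y),\alpha)=n$ with $\alpha\in\Sigma$.
Write $T^a$ for the pullback of $T$ to $Y_a$, with repeated summands deleted.

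\begin{proposition}\label{local}
Let $T\in\cS$.
\begin{enumerate}
\item The object $T^a$ lies in the mutation class on $Y_a$, and $\pi_aC(T)\subset C(T^a)$. A left mutation of
$T$ changes $T^a$ by left mutations along a minimal gallery, possibly empty.
\item The left and right mutations of $T$ at $T_i$ have isomorphic restrictions to $Z^\circ$.
\item If the wall opposite $T_i$ is a root wall, then $\mu_iT\cong\Phi T$ for some $\Phi\in G(R)$, and $\Phi$
acts on $V$ as the orthogonal reflection in that wall.
\end{enumerate}
\end{proposition}

\begin{proof}
The object $\V^a$ is the bundle $\V$ of $Y_a$. Flat pullback preserves silting and two-term objects. So
Proposition \ref{alcoves}(iii) and its dual give the assertions about mutation in (i). A positive
combination of all summands of $T$ pulls back to a positive combination of all summands of $T^a$, which
gives the inclusion of alcoves.

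Let $N=\Gamma(Z^\circ,T)$. By Lemma \ref{silt}(i) and the regularity of $X_R$, the algebra
$\Lambda=\End_RN=\End T$ is a noncommutative crepant resolution. So $N$ is a maximal modifying module in the
sense of \cite{IW1}. The exchange triangles restrict to short exact sequences of bundles on $Z^\circ$, and their
sections give the left and right mutations of $N$ defined there. By \cite[Theorem 6.25]{IW1}, the two mutations
of a maximal modifying module at an indecomposable summand coincide, over any complete local normal Gorenstein
ring of dimension three. Moreover, they equal $N$ if $\Lambda_i=\Lambda/\Lambda(1-e_i)\Lambda$ is not artinian,
where $e_i$ is the idempotent of the summand. The first statement is (ii).

If $\Lambda_i$ is artinian, then $(T/T_i)^a=T^a$ for every $a$. The slope of $T/T_i$ lies on the wall, and each
$\pi_a$ then maps it into an open alcove. So the wall is not a root wall. For a root wall,
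Lemma \ref{silt}(ii) therefore gives $\Phi$.

This $\Phi$ fixes the summands other than $T_i$, by Lemma \ref{silt}(i). It thus acts on $V$ by a nontrivial
affine map fixing the wall pointwise. Since it is trivial over $Z^\circ$, it changes slopes only by elements
of $H$. On $Y_a$ it carries one member of the mutation class to another. By Lemma \ref{silt}(iii) it is a
product of spherical twists and their inverses there, so it acts on $\h$ by an isometry. By
Proposition \ref{roots}(i), $\Phi$ is an isometry of $V$, and hence the reflection.
\end{proof}

\section{Actions and obstructions}

\subsection{Local actions}\label{s41}

Assume that $\Xi\ne\tD_4,\tD_6$, and take $b$ from Proposition \ref{comb}. On $Y_\eta$, let $T_b$ be the tilting
object which is two-term with respect to $\V$ and whose alcove contains $b+\epsilon y_0$ for small $\epsilon>0$.
The walls of this alcove through $b$ correspond to the simple roots $\alpha$ of $\Sigma_b$. The corresponding
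simple modules $S_\alpha$ form a configuration of $2$-spherical objects of type $\Sigma_b$.

By \cite{ST} and \cite[Theorem 3.1]{BT}, the twists $t_\alpha$ along such an $ADE$ configuration generate a
faithful action of its Artin group. By Proposition \ref{comb}(i) and \cite[Corollary 4.4]{Mi}, the products of
generators over $A$-orbits embed $B_\Xi$ in that group. We obtain an injective homomorphism
\[
\phi_\eta\colon B_\Xi\to G(R_\eta),\qquad
\sigma_i\mapsto\prod_{\alpha\text{ in the $i$th orbit}}t_\alpha^{-1}.
\]
The Galois group fixes $\V$, $b$ and $y_0$. So it fixes $T_b$ and permutes the $S_\alpha$ through $A$. Hence the
values of $\phi_\eta$ are Galois invariant.

We need a second description of $\phi_\eta$. In either setting of Section \ref{s32}, consider the walls through a
point $x\in V$, and take $x$ as origin. By Proposition \ref{alcoves}(iii) and Section \ref{s11}, a tilting object
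$T\in\cS$ with $x\in\overline{C(T)}$ can be \emph{transported} along homotopy classes of paths in the complexified
complement of these walls. A positive path between adjacent chambers acts by left mutation. Suppose that
$g\in B_\Xi$ is represented by a path $\gamma$ in $M$ starting at $y_0$. Then, with $x=b$,
\begin{equation}\label{transport}
\phi_\eta(g)T_b\ \text{ is the transport of $T_b$ along $\gamma$.}
\end{equation}
This is true for the generators, and it follows in general because autoequivalences commute with mutation.

\begin{proposition}\label{extend}
For every closed point $p\in B$ there is a homomorphism $\phi_p\colon B_\Xi\to G(\widehat\O_{\bar X,p})$ which agrees
with $\phi_\eta$ in each $G(R_a)$.
\end{proposition}

\begin{proof}
Regard $b$ as a point of $H\subset V$. Put $x=b+v$ with $v\in\ker\pi$ general. A wall through $x$ is then defined by
a root orthogonal to $\ker\pi$. By Proposition \ref{roots}, it is the preimage of a hyperplane
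$\xi=\xi(b)\in\Z$ with $\xi$ admissible. Take $x$ as origin, and let $M_x\subset V_\C$ be the complement of the walls
through it. Then $N_b\subset M_x$, so Proposition \ref{comb} gives $\iota\colon M\to M_x$. Let $W_\Xi$ act on $V$ with
fixed point $x$, diagonally on $H$ and trivially on $\ker\pi$.

Let $T\in\cS$ be two-term with respect to $\V$, with alcove containing $x+\epsilon\,\iota(y_0)$ for small
$\epsilon>0$. Let $\cS_x$ be the set of its transports in $M_x$. We claim that $W_\Xi$ permutes the alcoves at $x$, and
that if $T'\in\cS_x$ and $C(T')=wC(T)$ with $w\in W_\Xi$, then $T'\cong\Phi T$ for a unique $\Phi\in G(R)$, which acts on
$V$ by $w$.

Uniqueness is Lemma \ref{silt}(iii). The element $w$ centralizes each $A_a$ and lies in the Weyl group of $\Sigma_b$.
So its action on $V$ is a product of reflections in root walls through $x$. By Proposition \ref{local}(iii), each of
these reflections is induced by an element of $G(R)$ preserving $\cS_x$. This proves the first assertion and reduces the
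second to $w=1$.

Label the summands of the restrictions to $Z^\circ$ by the vertices of the alcove. By Lemma \ref{silt}(ii), the effect of
transport on these labelled restrictions depends only on the restrictions. By Proposition \ref{local}(ii), a small loop
around a wall does not change them. The conjugates of such loops generate $\pi_1(M_x)$. So if $C(T')=C(T)$, the summands
of $T$ and $T'$ at each vertex have isomorphic restrictions. Lemma \ref{silt}(ii) gives $\Phi$, and it fixes every vertex.
The claim follows.

For $g\in B_\Xi$ represented by $\gamma$, let $\phi_p(g)$ be the element taking $T$ to its transport along
$\iota\circ\gamma$. This is a homomorphism, since $\iota$ is equivariant and autoequivalences commute with mutation.

Finally pull back to $Y_a$. The object $T^a$ is two-term with respect to $\V$, and its alcove contains
$b+\epsilon\,\iota^a(y_0)$. As $\iota^a(y_0)$ is strictly dominant, $T^a=T_b$. The map $\pi_a$ takes positive paths to
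positive paths. By Proposition \ref{local}(i), transport along $\iota\circ\gamma$ therefore pulls back to transport along
$\iota^a\circ\gamma$. By Proposition \ref{comb}(ii), this is transport along $\gamma$. Now \eqref{transport} and
Lemma \ref{silt}(iii) show that $\phi_p(g)=\phi_\eta(g)$ in $G(R_a)$.
\end{proof}

\subsection{The main theorem}\label{s42}

\begin{theorem}\label{main}
Let $f\colon X\to\bar X$ be any projective crepant resolution of a normal Gorenstein threefold. Let
$B\subset\operatorname{Sing}\bar X$ be any irreducible curve whose diagram $\Xi$ is not $\tD_4$ or $\tD_6$. Then there is
an injective homomorphism
\[
\phi\colon B_\Xi\longrightarrow\Auteq(X/\bar X)
\]
which covers the Weyl group.
\end{theorem}

\begin{proof}
We may assume that $f$ is as in Lemma \ref{reduce}(i). By Galois invariance and Lemma \ref{glue}, $\phi_\eta$ descends to
$G(\widehat\O_{\bar X,\eta})$. This group equals $G(\O_{\bar X,\eta})$, because $G$ is trivial on the punctured spectra. The
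finitely many generators extend to a neighbourhood of $\eta$, and the finitely many relations hold on a smaller one.
Extending by the identity over $\bar X\setminus B$ gives a homomorphism $B_\Xi\to G(\bar X\setminus F)$, where $F\subset B$
is finite.

Let $p\in F$. The only points of the punctured spectrum of $\widehat\O_{\bar X,p}$ which lie over $B$ are the $q_a$. By
Proposition \ref{extend} and the discussion after Lemma \ref{silt}, our homomorphism agrees with $\phi_p$ on this punctured
spectrum. Lemma \ref{glue} now gives $\phi\colon B_\Xi\to G(\bar X)$.

Suppose that $\phi(g)$ is isomorphic to the identity of $D^b(X)$. Then it fixes a coherent extension of a tilting bundle
defined over a neighbourhood of $\eta$. So $\phi_\eta(g)=1$ by Lemma \ref{silt}(iii), and $g=1$.

Since $\phi(\sigma_i)$ is trivial over $\bar X\setminus B$, it preserves ranks and changes $c_1$ by a combination of the $D_j$.
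These divisors are linearly independent on $Y_\eta$, where $\phi_\eta(\sigma_i)$ acts on classes of rank zero by $\rho_i$. Hence
$\phi$ covers the Weyl group.
\end{proof}

\begin{remark}
Unless $(\Delta,A)=(\tA_{2m},\Z/2)$, the point $b$ is the class of a line bundle $L$ on $Y_\eta$ with degrees $0$ and $1$, and
$T_b=L\otimes\V$. Generically along $B$, the generator $\sigma_i$ is then the inverse twist along the sheaves
$\O_{\ell_i}(-1)$ or $\O_{\ell_i}$ on the rulings of $D_i$.

Suppose that $J$ is empty at every point of $B$, as it is for the threefolds of \cite{Sz}. Then $V=\ft$ and $H=\R\Psi'$, so only
root walls pass through $x$. No perturbation is needed, and the proof works for $\tD_4$ and $\tD_6$ too, with $b=0$. The
obstruction below is thus caused by the dissident point.
\end{remark}

\subsection{Counterexamples in types $\tD_4$ and $\tD_6$}\label{s43}

Let $m\in\{2,3\}$ and let $\Psi$ have type $\tE_8$. Choose a set $J$ of simple roots of type $\tD_4$ if $m=2$, and of type
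$2\tA_1$ if $m=3$. The roots in $V=J^\perp$ form a system of type $\tD_{2m}$, which spans $V$. Let $X_0\to Z=\C^2/\Gamma$ be the
partial resolution of the $\tE_8$ singularity in which the curves of $J$ are contracted.

The base of the deformation recalled in Section \ref{s22} is $(\C J/W_J)\times V_\C$. Restrict the family and its affine
blowdown to a general line through the origin of the first factor. After deleting finitely many fibers other than the central
one, we obtain $f\colon X\to\bar X$.

The threefold $X$ is smooth. Indeed, the map from the base to the product of the deformation spaces of the singular points of
$X_0$ is smooth, with zero fiber $\{0\}\times V_\C$. So the first factor is versal for these points, and a general line in it has
smooth total space. Also $\bar X$ is a normal affine hypersurface, and $f$ is projective and crepant. The roots vanishing over a
general point of the line are exactly those in $V$. Each noncentral fiber of $\bar X$ therefore has a single singular point, of
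type $\tD_{2m}$, and these points sweep out a section $B$. The monodromy lies in $W_J$, which acts trivially on $V$. So
$\Xi=\tD_{2m}$, and the divisors $D_i$ restrict on $X_0$ to a basis of $V$.

\begin{theorem}\label{counter}
For these two threefolds, no homomorphism $B_\Xi\to\Auteq(X/\bar X)$ covers the Weyl group.
\end{theorem}

The proof uses two lemmas. Let $Q$ be the adjacency matrix of the affine diagram $\widetilde\tE_8$, and put $K(s)=s+s^{-1}-Q$.
Let $\chi(s)$ be the principal submatrix of $K(s)^{-1}$ on the $2m+1$ nodes outside $J$.

\begin{lemma}\label{burau}
An action as in Theorem \ref{counter} would give a representation $B_\Xi\to\mathrm{GL}_{2m+1}(\Z[s^{\pm1}])$ whose matrices
satisfy $g(s^{-1})^{\mathsf T}\chi(s)g(s)=\chi(s)$. At $s=1$ it contains the reflection representation, with trivial quotient.
\end{lemma}

\begin{proof}
Base change to the central fiber turns the generators into $Z$-linear autoequivalences of $\Perf(X_0)$. Over $Z^\circ$ these are
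shifts, since $\Pic Z^\circ=0$. The shifts are even because ranks are preserved. They can be read off at the generic point of
$X$, so they define a character of $B_\Xi$, which we remove. A relator fixes a tilting bundle on $X$, and hence its restriction to
$X_0$. By Lemma \ref{silt}(iii) we obtain a homomorphism $B_\Xi\to G(Z)$.

Let $\Gm$ act by scaling on $\C^2$. For $\Phi\in G(Z)$, let $\Theta\in G(\Gm\times Z)$ be the quotient of its pullbacks along the
action and the projection. It is trivial on $\{1\}\times Z$. By Nakayama's lemma and the criterion following Lemma \ref{silt}, it is
trivial near $(1,0)$. So it is trivial on $U\times Z$ for some open neighbourhood $U$ of $1$. The stabilizer of $\Phi$ in $\C^*$ thus
contains $U$, and is all of $\C^*$. Translating $U$ gives $\Theta=1$. Trivialized kernels have no automorphisms, so the cocycle
conditions are automatic. Hence $G(Z)$ acts on $\Perf([X_0/\Gm])$, linearly over the characters of $\Gm$.

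The tautological bundles on the minimal resolution which belong to the nodes outside $J$ descend to an equivariant tilting bundle on
$X_0$ \cite[Theorem 4.6]{KIWY}. Their classes form a basis of the equivariant Grothendieck group over $\Z[s^{\pm1}]$. The morphisms
between tautological bundles are modules of covariants of $\C[u,v]$. By the Koszul resolution, their matrix of Hilbert series is
$(1-sQ+s^2)^{-1}$. So the graded Euler form has matrix $s^{-1}\chi(s)$, and the action preserves it.

Setting $s=1$ gives the action on rank and degrees, that is, on a lattice in $\R\oplus V$. Rank is preserved. The sheaves $\O_{D_i}$
restrict to a basis of $V$, so $B_\Xi$ acts on $V$ by the reflection representation.
\end{proof}

\begin{lemma}\label{rigid}
Let the Artin group of type $\tD_4$ act on $\Q[[h]]^4$, reducing modulo $h$ to the reflection representation. Then the eigenvalues of
a generator are $(\lambda,\mu,\mu,\mu)$ or $(\lambda,-\lambda,\mu,\mu)$, where $\lambda\equiv-1$ and $\mu\equiv1$ modulo $h$.
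\end{lemma}

\begin{proof}
Let $g_0$ be the generator at the central node, and $g_1,g_2,g_3$ the others. Let $\alpha_0,\dots,\alpha_3$ be the simple roots and
$\alpha_4$ the highest root. The roots $\alpha_1,\dots,\alpha_4$ are mutually orthogonal, and none is orthogonal to $\alpha_0$. They are
joint eigenvectors, with distinct characters, of the reductions of the commuting elements $g_1,g_2,g_3$. So they lift to a basis
$v_1,\dots,v_4$ of joint eigenvectors.

Fix $i\in\{1,2,3\}$. The element $z=(g_ig_0)^3$ is congruent to $1$ and commutes with $g_i$ and $g_0$. Its rational powers are defined by
the binomial series. Put
\[
x=g_ig_0g_i\,z^{-1/2},\qquad y=g_ig_0\,z^{-1/3}.
\]
Then $x^2=y^3=1$, so the fixed spaces of $x$ and $y$ have dimensions $3$ and $2$, as they do modulo $h$. Their intersection is nonzero and
$z$-stable. On it, both $g_i=y^{-1}xz^{1/6}$ and $g_0=xy^{-1}z^{1/6}$ act as $z^{1/6}$. Since $g_i$ is diagonalizable, the intersection
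contains a primitive common eigenvector of $g_i$ and $g_0$. Its reduction is orthogonal to $\alpha_0$, so it is not a multiple of any
$v_l$, and its eigenvalue must be repeated. The generators are conjugate, so they all have eigenvalues $(\lambda,\lambda',\mu,\mu)$.

Suppose that $\lambda'\ne\mu$, and rescale the generators so that $\mu=1$. Over $\Q((h))$, let $F_i$ be the fixed plane of $g_i$, and $U_i$
the invariant complement. We have shown that $F_i\cap F_0\ne0$. Renumber so that $v_3\notin U_1$. The half twist of
$\langle g_1,g_0,g_3\rangle$ conjugates $g_1$ to $g_3$. Its reduction exchanges the lines of $\alpha_1$ and $\alpha_3$, and those of
$\alpha_2$ and $\alpha_4$. Hence the coordinate planes $U_1$ and $U_3$ are complementary, so $U_1=F_3$.

Choose a nonzero $e\in U_1\cap F_0$. Conjugation by $d=g_1g_0g_1$ exchanges $g_0$ and $g_1$, so $d^{\pm1}e\in U_0\cap F_1$. Therefore
$g_0^{\pm1}g_1^{\pm1}e=d^{\pm1}e\in U_0$, and so $g_1^{\pm1}e\in U_0\cap U_1$. This intersection does not contain $e$, so it is a line.
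Thus $g_1$ exchanges two distinct lines in $U_1$. Its trace on $U_1$ is zero, which means that $\lambda'=-\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Suppose that an action exists, and consider the representation of Lemma \ref{burau}. Put $h=s-1$. At $s=1$, a generator has the simple
eigenvalue $-1$ and the eigenvalue $1$ with multiplicity $2m$. Let $\lambda\in\Q[[h]]$ be the eigenvalue lifting $-1$.

\emph{The eigenvalue $\lambda$.} Let $\delta$ be the Garside element of the standard subgroup of type $\tD_4$. It is central in that
subgroup. At $s=1$ it has the eigenvalue $-1$ with multiplicity $4$, and $1$ with multiplicity $2m-3\le3$. By Hensel's lemma, over $\Q[[h]]$
the subgroup has a direct summand of rank $4$ which reduces to its reflection representation. This summand is absolutely irreducible, so
$\delta$ acts on it by a scalar. The scalar is the only eigenvalue of $\delta$ of multiplicity $4$. Hence it lies in $\Q(s)$, and the summand
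is defined over $\Q(s)$.

In Lemma \ref{rigid}, the unique repeated eigenvalue $\mu$ therefore lies in $\Q(s)$. Taking determinants gives $\lambda^2\in\Q(s)$. Both
$\lambda$ and $\lambda^{-1}$ are integral over $\Z[s^{\pm1}]$, so $\lambda^2=s^n$ for some $n\in\Z$. With $s=r^2$ we have $\lambda=-r^n$.

\emph{Commuting projectors.} The diagram $\tD_{2m}$ has $m+1$ mutually nonadjacent nodes. Let $g_1,\dots,g_{m+1}$ be the corresponding
matrices; they commute and are conjugate in the image of $B_\Xi$. Write their characteristic polynomial as $(\tau-\lambda)F(\tau)$, with
$F\in\Z[r^{\pm1}][\tau]$. Then $p_i=F(g_i)/F(\lambda)$ is the projector onto the $\lambda$-eigenline of $g_i$. For $i\ne l$, the idempotent
$p_ip_l=p_lp_i$ vanishes at $r=1$, so it is zero.

Let $r_0$ be the fifth root of unity with $r_0^2=e^{2\pi\sqrt{-1}/5}$. The Laurent polynomial $F(\lambda)$ has integer coefficients and takes
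the value $2^{2m}$ at $r=1$. This value is prime to $5$, so $F(\lambda)$ does not vanish at $r_0$. Thus the $p_i$ are regular at $r_0$.

Now let $r\ne r_0$ vary on the unit circle near $r_0$. Then $\chi$ is a Hermitian form, and the group is unitary for it. As $|\lambda|=1$, the
$p_i$ are self-adjoint. Choose a generator $w_1(r)$ of the image of $p_1$ which is regular and nonzero at $r_0$. Apply elements conjugating
$g_1$ to $g_i$ to obtain generators $w_i(r)$ of the other images. Complete them with a regular frame of the image of $1-\sum p_i$. In this frame
\begin{equation}\label{block}
\chi=c(r)\,I_{m+1}\oplus\chi'(r)
\end{equation}
for a real function $c$.

\emph{Signatures.} The eigenvalues of $Q$ are
\[
\pm2,\quad\pm\tfrac{\sqrt5+1}2,\quad\pm1,\quad\pm\tfrac{\sqrt5-1}2,\quad0,
\]
all simple. At $r_0$ we have $s+s^{-1}=\frac{\sqrt5-1}2$. So $K$ has corank one at $r_0$, and it has three negative eigenvalues on one side of
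$r_0$ and four on the other. The adjacency eigenvalues of $J$ are $\pm\sqrt3,0,0$ if $m=2$, and $0,0$ if $m=3$. So the principal submatrix $K_J$
is invertible at $r_0$, with $3-m$ negative eigenvalues.

The matrix $\chi^{-1}$ is the Schur complement of $K_J$ in $K$. It is therefore regular of corank one at $r_0$, and $\chi$ has signature $(m+1,m)$
on one side of $r_0$ and $(m,m+1)$ on the other. By \eqref{block}, $c$ is positive on the first side and negative on the second. Hence the regular
function $1/c$ vanishes at $r_0$. But then \eqref{block} shows that $\chi^{-1}$ has corank at least $m+1$ at $r_0$, a contradiction.
\end{proof}

\begin{thebibliography}{BCHM}\small

\bibitem[AI]{AI} T.~Aihara and O.~Iyama, \emph{Silting mutation in triangulated categories}, J. London Math. Soc. 85 (2012).

\bibitem[BFN]{BFN} D.~Ben-Zvi, J.~Francis and D.~Nadler, \emph{Integral transforms and Drinfeld centers in derived algebraic geometry}, J. Amer. Math. Soc. 23 (2010).

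\bibitem[Bh]{Bh} B.~Bhatt, \emph{Algebraization and Tannaka duality}, Camb. J. Math. 4 (2016).

\bibitem[BCHM]{BCHM} C.~Birkar, P.~Cascini, C.~Hacon and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

\bibitem[BT]{BT} C.~Brav and H.~Thomas, \emph{Braid groups and Kleinian singularities}, Math. Ann. 351 (2011).

\bibitem[Br]{Br} T.~Bridgeland, \emph{Flops and derived categories}, Invent. Math. 147 (2002).

\bibitem[Ch]{Ch} J.-C.~Chen, \emph{Flops and equivalences of derived categories for threefolds with only terminal Gorenstein singularities}, J. Differential Geom. 61 (2002).

\bibitem[De]{De} P.~Deligne, \emph{Les immeubles des groupes de tresses g\'en\'eralis\'es}, Invent. Math. 17 (1972).

\bibitem[DIJ]{DIJ} L.~Demonet, O.~Iyama and G.~Jasso, \emph{$\tau$-tilting finite algebras, bricks and $g$-vectors}, Int. Math. Res. Not. (2019).

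\bibitem[DW1]{DW1} W.~Donovan and M.~Wemyss, \emph{Twists and braids for general 3-fold flops}, J. Eur. Math. Soc. 21 (2019).

\bibitem[DW2]{DW2} W.~Donovan and M.~Wemyss, \emph{Noncommutative enhancements of contractions}, Adv. Math. 344 (2019).

\bibitem[DZ]{DZ} W.~Donovan and L.~Zheng, \emph{Quiver braid group action for a 3-fold crepant resolution}, arXiv:2512.19140.

\bibitem[vG]{vG} O.~van Garderen, \emph{Stability over cDV singularities and other complete local rings}, arXiv:2107.07758.

\bibitem[HW]{HW} Y.~Hirano and M.~Wemyss, \emph{Faithful actions from hyperplane arrangements}, Geom. Topol. 22 (2018).

\bibitem[Ho]{Ho} R.~P.~Horja, \emph{Derived category automorphisms from mirror symmetry}, Duke Math. J. 127 (2005).

\bibitem[IR]{IR} O.~Iyama and I.~Reiten, \emph{Fomin--Zelevinsky mutation and tilting modules over Calabi--Yau algebras}, Amer. J. Math. 130 (2008).

\bibitem[IW1]{IW1} O.~Iyama and M.~Wemyss, \emph{Maximal modifications and Auslander--Reiten duality for non-isolated singularities}, Invent. Math. 197 (2014).

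\bibitem[IW2]{IW2} O.~Iyama and M.~Wemyss, \emph{Tits cone intersections and applications}, preprint.

\bibitem[KIWY]{KIWY} M.~Kalck, O.~Iyama, M.~Wemyss and D.~Yang, \emph{Frobenius categories, Gorenstein algebras and rational surface singularities}, Compos. Math. 151 (2015).

\bibitem[KaM]{KaM} S.~Katz and D.~R.~Morrison, \emph{Gorenstein threefold singularities with small resolutions via invariant theory for Weyl groups}, J. Algebraic Geom. 1 (1992).

\bibitem[KS]{KS} M.~Khovanov and P.~Seidel, \emph{Quivers, Floer cohomology, and braid group actions}, J. Amer. Math. Soc. 15 (2002).

\bibitem[Ki]{Ki} Y.~Kimura, \emph{Tilting and silting theory of noetherian algebras}, Int. Math. Res. Not. (2024).

\bibitem[Ko]{Ko} J.~Koll\'ar, \emph{Flops}, Nagoya Math. J. 113 (1989).

\bibitem[KM]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

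\bibitem[Mi]{Mi} J.~Michel, \emph{A note on words in braid monoids}, J. Algebra 215 (1999).

\bibitem[Pi]{Pi} H.~Pinkham, \emph{Factorization of birational maps in dimension 3}, Proc. Sympos. Pure Math. 40, Part 2 (1983).

\bibitem[Re]{Re} M.~Reid, \emph{Minimal models of canonical 3-folds}, Adv. Stud. Pure Math. 1 (1983).

\bibitem[Sa]{Sa} M.~Salvetti, \emph{Topology of the complement of real hyperplanes in $\C^N$}, Invent. Math. 88 (1987).

\bibitem[ST]{ST} P.~Seidel and R.~P.~Thomas, \emph{Braid group actions on derived categories of coherent sheaves}, Duke Math. J. 108 (2001).

\bibitem[Sq]{Sq} C.~Squier, \emph{The Burau representation is unitary}, Proc. Amer. Math. Soc. 90 (1984).

\bibitem[Sz]{Sz} B.~Szendr\H oi, \emph{Artin group actions on derived categories of threefolds}, J. Reine Angew. Math. 572 (2004); numbering as in arXiv:math/0210121.

\bibitem[VdB]{VdB} M.~Van den Bergh, \emph{Three-dimensional flops and noncommutative rings}, Duke Math. J. 122 (2004).

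\bibitem[We]{We} M.~Wemyss, \emph{Flops and clusters in the homological minimal model programme}, Invent. Math. 211 (2018).

\end{thebibliography}

\end{document}
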